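\documentclass[11pt]{article}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{sectsty}
\allsectionsfont{\sffamily}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Qp}{{\mathbb Q}_{>0}}
\newcommand{\veps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\lm}{\lambda}
\newcommand{\wh}{\widehat}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}

\title{\sc Separating the remaining classes in Esterle's classification of commutative radical Banach algebras}
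\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Esterle arranged the commutative radical Banach algebras into a decreasing chain of nine classes, and left open whether two of the inclusions are strict. We show that both are. First, the weighted convolution algebra $\ell^1(\Qp,e^{-x^2})$, which contains a bounded rational semigroup, contains no non-zero continuous semigroup. The proof applies potential theory to an almost periodic family of approximately multiplicative functionals. Second, we construct a separable radical Banach algebra $R$ which is an integral domain and has an infinite chain of proper divisors, although $\bigcap_n a^nR=\{0\}$ for every $a\in R$.
\end{abstract}

\section{Introduction}

\subsection{Divisibility and semigroups in radical algebras}
A commutative Banach algebra is \emph{radical} if it has no characters, or equivalently if all of its elements are quasinilpotent. Gelfand theory cannot tell such algebras apart, and yet they differ greatly. In a weighted algebra of power series, each non-zero element has a finite order, which limits how often it can be factorized. In the Volterra algebra $L^1(0,1)$, the Riemann--Liouville kernels provide an element with roots of every order, which fit together into an analytic semigroup.

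Esterle \cite{Est} made this contrast the basis of a classification. He defined a decreasing chain of nine classes by imposing successively stronger conditions, which begin with divisibility, pass through the existence of one-parameter semigroups, and end with bounded approximate identities. An account is given in \cite[\S4.9]{Dales}; see \cite{Sinclair} for the general theory of continuous semigroups in Banach algebras. Consecutive classes were shown to be different with two exceptions, and those two cases are the subject of this article.

\subsection{Esterle's classes: known results and new results}
All algebras are complex. A \emph{real semigroup} in an algebra $R$ is a family $(a^t)_{t>0}$ in $R$ with $a^{s+t}=a^sa^t$ for all $s,t>0$. A \emph{rational semigroup} is such a family indexed by the set $\Qp$ of positive rationals. A semigroup is \emph{non-zero} if some $a^t$ is non-zero. A real semigroup in a Banach algebra is \emph{continuous} if $t\mapsto a^t$ is norm continuous on $(0,\infty)$. Nothing is assumed about the size of $\|a^t\|$ as $t\to0$.

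We need four of the classes. A commutative radical Banach algebra $R$ belongs to
\begin{itemize}
\item \emph{Class III} if there are $a_n,b_n\in R$ with $b_1\neq0$ and $b_n=a_nb_{n+1}$ for all $n\in\N$;
\item \emph{Class IV} if there are $a,b_n\in R$ with $b_1\neq0$ and $b_n=ab_{n+1}$ for all $n\in\N$;
\item \emph{Class V} if it contains a non-zero rational semigroup;
\item \emph{Class VI} if it contains a non-zero continuous semigroup.
\end{itemize}
The first two conditions are often written as $\varprojlim a_1\cdots a_n\cdot R\neq\{0\}$ and $\varprojlim a^n\cdot R\neq\{0\}$. Class V is the one that arises in the construction of discontinuous homomorphisms from $C(K)$. It has several descriptions, which we quote for context only.

\begin{thmalpha}[Esterle \cite{Est}]\label{t:old}
For a commutative radical Banach algebra $R$, the following are equivalent: $R$ contains a non-zero rational semigroup; $R$ contains a non-zero real semigroup; there is a non-zero $a\in R$ with $a\in\overline{a^2R}$.
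\end{thmalpha}

Theorem~\ref{t:old} gives no regularity for the real semigroup. The two questions left by the classification are the following.
\begin{quote}
Does every algebra in Class V belong to Class VI?\\
Does every algebra in Class III belong to Class IV?
\end{quote}
To our knowledge, neither has previously been answered. The conditions in the second question were studied more recently, for commutative Banach algebras that need not be radical, by Dales, Feinstein and Pham \cite{DFP}.

The natural test case for the first question is a weighted convolution algebra on $\Qp$. We settle it, together with its analogue on every subsemigroup of the half-line.

\begin{thmalpha}\label{t:V-VI}
Let $S$ be a subsemigroup of $((0,\infty),+)$, and let $\om$ be a weight on $S$ which is bounded away from zero on bounded sets. Then $\ell^1(S,\om)$ contains no non-zero continuous semigroup. In particular, $\ell^1(\Qp,e^{-x^2})$ belongs to Class V and not to Class VI.
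\end{thmalpha}

The answer to the second question is also negative.

\begin{thmalpha}\label{t:III-IV}
There is a separable commutative radical Banach algebra $R$ which is an integral domain, belongs to Class III, and satisfies $\bigcap_{n\geq1}a^nR=\{0\}$ for every $a\in R$. In particular, $R$ does not belong to Class IV.
\end{thmalpha}

Both proofs use function theory, and so both need a substitute for characters. For Theorem~\ref{t:V-VI} we use truncated Laplace transforms. These are approximately multiplicative, as in Johnson's treatment of the Volterra algebra \cite{Johnson}. Where the error is small enough, they assign to the generator of a continuous semigroup a holomorphic function which omits a ray and tends to infinity. We show that this conflicts with the almost periodicity of the transforms. For Theorem~\ref{t:III-IV} we use holomorphic functions with values in a local Banach algebra. The growth of their powers is governed by their scalar parts, which makes the maximum principle available.

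\subsection{Organization of the paper}
Section~\ref{s:prelim} introduces the discrete Volterra algebra and its transforms. Section~\ref{s:continuous} contains the proof of Theorem~\ref{t:V-VI}, and Section~\ref{s:divisors}, which is independent of it, contains the proof of Theorem~\ref{t:III-IV}. In Section~\ref{s:final} we examine the hypotheses of Theorem~\ref{t:V-VI}, and show that a further class lies strictly between Classes V and VI.

\section{Preliminaries}\label{s:prelim}

\subsection{Weighted convolution algebras}
Let $S$ be a subsemigroup of $((0,\infty),+)$. A \emph{weight} on $S$ is a function $\om:S\to(0,\infty)$ with $\om(x+y)\leq\om(x)\om(y)$. The functions $f:S\to\C$ with $\sum_x|f(x)|\om(x)<\infty$ form a commutative Banach algebra $\ell^1(S,\om)$ under convolution. We write convolution products by juxtaposition, and $\delta_x$ denotes the point mass at $x$.

The quasinilpotent elements of a commutative Banach algebra form a closed ideal. When $\om(x)=e^{-x^2}$, each $\delta_x$ is quasinilpotent, and so $\ell^1(S,\om)$ is radical. For $S=\Qp$, the point masses form a non-zero rational semigroup.

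We shall use Titchmarsh's convolution theorem in the following form: the convolution of two non-zero locally finite complex measures on $[0,\infty)$ is non-zero (see \cite[\S4.7]{Dales}).

\subsection{The discrete Volterra algebra and its transforms}

\begin{dfn}
For $T>0$, let $V_T$ be the space of summable functions on the set $(0,T)$, with the norm $\|f\|=\sum_x|f(x)|$ and the product
\[
(fg)(x)=\sum_{0<y<x}f(y)g(x-y)\qquad(0<x<T).
\]
We call $V:=V_1$ the \emph{discrete Volterra algebra}. For $f\in V$, define the entire function
\[
\wh f(s)=\sum_{0<x<1}f(x)e^{-sx}.
\]
\end{dfn}

Each $V_T$ is isometrically isomorphic to $V$, by dilation. Throughout, $\sigma$ denotes the real part of the complex variable $s$. A subset of $\R$ is \emph{relatively dense} if it meets every interval of some fixed length.

\begin{lem}\label{l:transform}
Let $f,g,f_1,\dots,f_m\in V$.
\begin{enumerate}
\item[\rm(i)] $|\wh f(s)|\leq\|f\|$ for $\sigma\geq0$, and $\wh f(s)\to0$ uniformly as $\sigma\to\infty$.
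\item[\rm(ii)] $|\wh{fg}(s)-\wh f(s)\wh g(s)|\leq e^{-\sigma}\|f\|\|g\|$ for $\sigma\geq0$.
\item[\rm(iii)] $\sup_{y\in\R}|\wh f(\sigma+iy)|\geq|f(x)|e^{-\sigma x}$ for $0<x<1$ and $\sigma\geq0$.
\item[\rm(iv)] For each $\veps>0$ there is a relatively dense set of $\tau\in\R$ such that
\[
|\wh f_j(s+i\tau)-\wh f_j(s)|<\veps\qquad(\sigma\geq0,\ 1\leq j\leq m).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows from $|\wh f(s)|\leq\sum_x|f(x)|e^{-\sigma x}$ and dominated convergence. Up to sign, the difference in (ii) is the sum of $f(x)g(y)e^{-s(x+y)}$ over the pairs with $x+y\geq1$. For (iii), use the formula
\[
f(x)e^{-\sigma x}=\lim_{Y\to\infty}\frac1{2Y}\int_{-Y}^Y\wh f(\sigma+iy)e^{ixy}\,dy.
\]

Part (iv) is Bohr's almost periodicity. Choose a finite set $E\subset(0,1)$ outside which each $f_j$ has norm less than $\veps/4$. The required inequalities hold whenever $(e^{-i\tau x})_{x\in E}$ lies in a sufficiently small neighbourhood of the identity of the compact group $\T^E$. By total boundedness, finitely many translates of the set of such $\tau$ cover $\R$. Hence this set is relatively dense.
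\end{proof}

\section{Excluding continuous semigroups}\label{s:continuous}
The main work is to prove the following statement.

\begin{thm}\label{t:volterra}
The discrete Volterra algebra contains no non-zero continuous semigroup.
\end{thm}

\subsection{The transform of the generator}
If the transforms were multiplicative, a continuous semigroup would have transforms $e^{-t\Phi(s)}$. We could then recover $\Phi$ as the quotient of $e^{-\Phi}-e^{-2\Phi}$ by $\int_1^2e^{-t\Phi}\,dt$. The corresponding quotient still makes sense in our setting, and it does not involve small values of $t$.

\begin{prop}\label{p:generator}
Suppose that $V$ contains a non-zero continuous semigroup. Then there are $p,b,h\in V$, with $h\neq0$, which have the following property. For each $M\geq1$ there are $C_M,\sigma_M>0$ such that, whenever $\sigma\geq\sigma_M$ and $|\wh h(s)|>C_Me^{-\sigma}$, we have $\wh b(s)\neq0$, and $\Phi(s):=\wh p(s)/\wh b(s)$ satisfies
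\[
|\Phi(s)|>M\qquad\text{and}\qquad\Phi(s)\notin(-\infty,0].
\]
\end{prop}

\begin{proof}
Let $(a^t)$ be a continuous semigroup with $a^{t_0}\neq0$. For $0<r<t_0/2$,
\[
a^{t_0-2r}\,a^r\int_1^2a^{rt}\,dt=\int_1^2a^{t_0+r(t-1)}\,dt,
\]
and the right-hand side tends to $a^{t_0}$ as $r\to0$. Replacing $(a^t)$ by $(a^{rt})$ for a small $r$, we may therefore assume that $h\neq0$, where
\[
b:=\int_1^2a^t\,dt,\qquad h:=a^1b,\qquad p:=a^1-a^2.
\]

Since $a^tb=\int_{t+1}^{t+2}a^u\,du$, the function $t\mapsto a^tb$ is continuously differentiable, with derivative $-a^tp$. Thus, for $\lm\in\C$,
\[
\frac{d}{dt}\bigl(e^{-\lm(t-1)}a^tb\bigr)=-e^{-\lm(t-1)}a^t(p+\lm b).
\]
Put $r_\lm=\int_1^2e^{-\lm(t-1)}a^t\,dt$. Integrating over $[1,2]$ gives
\begin{equation}\label{eq:resolvent}
(p+\lm b)\,r_\lm=h-e^{-\lm}ha^1.
\end{equation}
Suppose that $\sigma\geq0$ and $\wh p(s)+\lm\wh b(s)=0$. Take transforms in \eqref{eq:resolvent}, and apply Lemma~\ref{l:transform}(ii) to the two products. This yields
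\begin{equation}\label{eq:small}
|\wh h(s)|\,\bigl|1-e^{-\lm}\wh{a^1}(s)\bigr|\leq K(\lm)e^{-\sigma},
\end{equation}
where $K(\lm)=\|p+\lm b\|\|r_\lm\|+|e^{-\lm}|\|h\|\|a^1\|$.

Let $\Lambda_M=\{\lm\in\C:|\lm|\leq M\}\cup[0,\infty)$. The function $K$ is continuous, and for $\lm>0$ we have $\|r_\lm\|\leq\lm^{-1}\max_{1\leq t\leq2}\|a^t\|$. Hence $K$ is bounded on $\Lambda_M$. Also $|e^{-\lm}|\leq e^M$ on $\Lambda_M$. By Lemma~\ref{l:transform}(i) we may choose $\sigma_M>0$ such that $e^M|\wh{a^1}(s)|\leq1/2$ for $\sigma\geq\sigma_M$. Set
\[
C_M=2\sup_{\lm\in\Lambda_M}K(\lm)+\|a^1\|\|b\|.
\]

Now let $\sigma\geq\sigma_M$ and $|\wh h(s)|>C_Me^{-\sigma}$. If $\wh b(s)$ were zero, Lemma~\ref{l:transform}(ii) would give $|\wh h(s)|\leq e^{-\sigma}\|a^1\|\|b\|$, which is false. If $\lm=-\Phi(s)$ belonged to $\Lambda_M$, then \eqref{eq:small} would give $|\wh h(s)|\leq2K(\lm)e^{-\sigma}$, which is also false. So $-\Phi(s)\notin\Lambda_M$, as required.
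\end{proof}

\subsection{An estimate from potential theory}
Proposition~\ref{p:generator} provides a positive harmonic function, $\re\Phi^{-1/2}$, on an open set whose geometry we do not know. The next lemma needs no information about that geometry. We write $D_Y=\{s:|s|\leq Y\}$, and integrals over plane sets are taken with respect to area.

\begin{lem}\label{l:potential}
Let $U$ be an open subset of the right half-plane. Let $v:U\to[0,1]$ be harmonic, and suppose that $v(s)\to0$ uniformly as $\sigma\to\infty$ in $U$. Let $w:\C\to[0,\infty)$ be a smooth function whose closed support is contained in $U$, and suppose that $\Delta w\geq0$ and $w(s)\leq|s|$. Then
\[
\int_{U\cap D_Y}v\,\Delta w=o(Y)\qquad(Y\to\infty).
\]
\end{lem}

\begin{proof}
Extend $v$ by zero outside $U$. The product of $v$ with $w$, or with any derivative of $w$, is then smooth on $\C$. Fix a smooth function $\eta:\C\to[0,1]$ which equals $1$ on $D_1$ and is supported in $D_2$, and put $\eta_Y(s)=\eta(s/Y)$. Thus $|\nabla\eta_Y|=O(Y^{-1})$ and $|\Delta\eta_Y|=O(Y^{-2})$.

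We first record two $L^2$ estimates. Given $\veps>0$, choose $\rho>0$ such that $v\leq\veps$ for $\sigma\geq\rho$. Then $\int_{D_{2Y}}v^2\leq4\rho Y+4\pi\veps^2Y^2$. It follows that
\begin{equation}\label{eq:v}
\|v\|_{L^2(D_{2Y})}=o(Y).
\end{equation}
The second estimate is Caccioppoli's inequality. With $\chi=\eta_{2Y}$, integration by parts gives
\[
0\leq\int\chi^2w\,\Delta w=-\int\chi^2|\nabla w|^2-2\int\chi w\,\nabla\chi\cdot\nabla w.
\]
Hence $\|\chi\nabla w\|_2\leq2\|w\nabla\chi\|_2$. The function $w\nabla\chi$ is supported in $D_{4Y}$ and is bounded independently of $Y$, so
\begin{equation}\label{eq:w}
\|\nabla w\|_{L^2(D_{2Y})}=O(Y).
\end{equation}

Since $v$ is harmonic on a neighbourhood of the support of $w$, we have
\[
v\,\Delta w=2\operatorname{div}(v\nabla w)-\Delta(vw)
\]
on the whole plane. The left-hand side is non-negative. Multiplying by $\eta_Y$ and integrating by parts, we obtain
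\begin{align*}
\int_{D_Y}v\,\Delta w
&\leq-2\int v\,\nabla\eta_Y\cdot\nabla w-\int vw\,\Delta\eta_Y\\
&\leq\|v\|_{L^2(D_{2Y})}\bigl(2\|\nabla\eta_Y\cdot\nabla w\|_2+\|w\,\Delta\eta_Y\|_2\bigr).
\end{align*}
The first norm in the bracket is $O(1)$ by \eqref{eq:w}. So is the second, because $w\,\Delta\eta_Y$ is $O(Y^{-1})$ and is supported in $D_{2Y}$. The result now follows from \eqref{eq:v}.
\end{proof}

\subsection{Using almost periodicity}

\begin{proof}[Proof of Theorem~\ref{t:volterra}]
Suppose that $V$ contains a non-zero continuous semigroup, and use the notation of Proposition~\ref{p:generator}. We shall construct $U$, $v$ and $w$ which satisfy the hypotheses of Lemma~\ref{l:potential} but not its conclusion.

Choose $x_0$ with $h(x_0)\neq0$, and fix $\theta$ with $x_0<\theta<1$. For each $M\geq1$, choose $\rho_M\geq\sigma_M$ such that $e^{-\theta\sigma}\geq C_Me^{-\sigma}$ for $\sigma\geq\rho_M$. Then choose $c\in(0,1]$ with $c\|h\|e^{\theta\rho_1}\leq1$, and define
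\[
G(s)=ce^{\theta s}\,\wh h(s),\qquad U=\{s:\sigma>0,\ |G(s)|>1\}.
\]
By Lemma~\ref{l:transform}(i),
\begin{equation}\label{eq:G}
|G(s)|\leq e^{\theta(\sigma-\rho_1)}\qquad(\sigma\geq0).
\end{equation}
Thus every $s\in U$ satisfies $\sigma>\rho_1$, as well as $|\wh h(s)|>e^{-\theta\sigma}$. By Proposition~\ref{p:generator}, $\Phi$ is holomorphic on $U$, omits $(-\infty,0]$, and has modulus greater than $1$. Moreover $|\Phi|>M$ at the points of $U$ with $\sigma\geq\rho_M$. Using the principal square root, put
\[
v=\re\Phi^{-1/2}.
\]
Then $v$ is harmonic on $U$, we have $0<v<1$, and $v\to0$ uniformly as $\sigma\to\infty$ in $U$.

Let $\kappa:\R\to[0,\infty)$ be a smooth function with $\kappa=0$ on $(-\infty,1]$, with $\kappa''>0$ on $(1,\infty)$, and with $\kappa'\leq1$. Define $w=\kappa(\log|G|)$ on $U$, and $w=0$ elsewhere. Then $w$ vanishes outside $\{s:\sigma\geq\rho_1,\ |G(s)|\geq e\}$, which is closed in $\C$ and contained in $U$. So $w$ is smooth, and \eqref{eq:G} shows that $w(s)\leq|s|$. On $U$ the function $\log|G|$ is harmonic, and therefore
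\[
\Delta w=\kappa''(\log|G|)\,|G'/G|^2\geq0.
\]
Lemma~\ref{l:potential} now gives
\begin{equation}\label{eq:upper}
\int_{U\cap D_Y}v\,\Delta w=o(Y).
\end{equation}

On the other hand, $G$ is unbounded on the right half-plane, by Lemma~\ref{l:transform}(iii) and the inequality $\theta>x_0$. In particular $G$ is not constant. Hence there is a closed disc $D\subset U$, of positive radius, on which $|G|>e$ and $G'\neq0$. The continuous function $v\,\Delta w$ is strictly positive on $D$. On $U$ we have
\begin{equation}\label{eq:density}
v\,\Delta w=\re\Bigl(\bigl(\wh p/\wh b\,\bigr)^{-1/2}\Bigr)\;
\kappa''\bigl(\log c+\theta\sigma+\log|\wh h|\bigr)\;
\bigl|\theta+\wh{h_1}/\wh h\bigr|^2,
\end{equation}
where $h_1\in V$ is given by $h_1(x)=-xh(x)$.

Both $|G|$ and the right-hand side of \eqref{eq:density} depend on $s$ only through $(\sigma,\wh p,\wh b,\wh h,\wh{h_1})$. They are continuous functions of these five quantities near the compact set of values taken on $D$. Apply Lemma~\ref{l:transform}(iv) to $p,b,h,h_1$, with $\veps$ sufficiently small. We obtain $\delta>0$ and a relatively dense set of $\tau\in\R$ for which
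\[
D+i\tau\subset U\qquad\text{and}\qquad v\,\Delta w\geq\delta\ \text{ on }D+i\tau.
\]
There is a constant $c'>0$ such that, for all large $Y$, at least $c'Y$ of these discs are pairwise disjoint and contained in $D_Y$. Since $v\,\Delta w\geq0$ on $U$, this contradicts \eqref{eq:upper}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:V-VI}]
Extend the functions in $\ell^1(S,\om)$ by zero to $(0,\infty)$. By the hypothesis on $\om$, restriction to $(0,T)$ is a bounded homomorphism $\ell^1(S,\om)\to V_T$ for each $T>0$. By Theorem~\ref{t:volterra}, it sends any continuous semigroup $(a^t)$ to zero. Since $T$ is arbitrary, $a^t=0$ for all $t$. We saw in Section~\ref{s:prelim} that $\ell^1(\Qp,e^{-x^2})$ is radical and contains a non-zero rational semigroup.
\end{proof}

\section{Constructing a chain of divisors}\label{s:divisors}
We start with an algebra in Class IV, in which some element can be divided repeatedly by a fixed element $u$. We then attach a different variable $z_n$ to the $n$th division. The resulting algebra contains each $uz_n$, but it does not contain $u$.

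\subsection{The algebra}
Let $L=L^1([0,\infty),e^{-x^2})$, with the convolution product. This is a separable commutative Banach algebra. It is radical, since the functions which vanish near $0$ are dense and quasinilpotent, and it is an integral domain by Titchmarsh's theorem. Let $B=\C1\oplus L$ be its unitization, with the sum norm. For $f\in L$, the spectrum of $\lm1+f$ is $\{\lm\}$, and we call $\lm$ the \emph{scalar part} of this element. Every element of $B\setminus L$ is invertible, so $B$ is also an integral domain.

Let $u\in L$ be the constant function $1$, so that $u^n(x)=x^{n-1}/(n-1)!$. The inequality $e^{-x^2}\leq e^{r^2/4-rx}$, with $r=\sqrt n$, gives $\|u^n\|\leq e^{n/4}n^{-n/2}$ for $n\geq1$. Put
\[
\gamma(n)=2^nn^{-n/3}\qquad(n\geq1).
\]
Then $\gamma(m+n)\leq\gamma(m)\gamma(n)$ and $\gamma(n)^{1/n}\to0$. Moreover,
\begin{equation}\label{eq:gamma}
\|u^n\|\leq\gamma(n),\qquad\text{and}\qquad\sup_{n\geq d}\frac{\|u^{n-d}\|}{\gamma(n)}<\infty\quad\text{for each }d\geq1,
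\end{equation}
where $u^0$ is the identity of $B$.

Let $\Gamma$ be the group of finitely supported integer sequences. For $\beta\in\Gamma$ and $z\in\T^\N$, write $z^\beta=\prod_jz_j^{\beta_j}$. For each integer $k\geq0$, let
\[
\Gamma_k=\{\beta\in\Gamma:\beta_j\geq-k\text{ for all }j\},
\]
and let $W_k$ be the Banach space of continuous functions $F:\T^\N\to B$ of the form
\[
F(z)=\sum_{\beta\in\Gamma_k}F_\beta z^\beta,\qquad\|F\|=\sum_\beta\|F_\beta\|<\infty.
\]
The $F_\beta$ are the Fourier coefficients of $F$, so they are determined by $F$. Pointwise multiplication maps $W_k\times W_l$ contractively into $W_{k+l}$.

\begin{lem}\label{l:dense}
If $F\in W_k$ is not identically zero, then $\{z:F(z)\neq0\}$ is a dense open subset of $\T^\N$.
\end{lem}

\begin{proof}
Otherwise $F$ vanishes on a set $I_1\times\dots\times I_N\times\T\times\T\times\cdots$, where the $I_j$ are non-empty open arcs. With the other coordinates fixed, $z_1^kF$ extends to a continuous function of $z_1$ on the closed unit disc which is holomorphic in the interior. Such a function is zero if it vanishes on an arc. So we may replace $I_1$ by $\T$. Repeating this for $I_2,\dots,I_N$ shows that $F=0$.
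\end{proof}

\begin{dfn}
For $\alpha\in\Gamma_0$ write $|\alpha|=\sum_j\alpha_j$. Let $R_0$ be the space of functions
\begin{equation}\label{eq:R0}
a=\sum_{\alpha\in\Gamma_0\setminus\{0\}}c_\alpha u^{|\alpha|}z^\alpha\qquad(c_\alpha\in\C)
\end{equation}
for which the norm $\sum_\alpha|c_\alpha|\gamma(|\alpha|)$ is finite. For $k\geq1$, let $R_k$ be the closed subspace of $W_k$ consisting of the functions with values in $L$. Finally, let $R$ be the space of formal power series
\[
\sum_{k\geq0}F_kX^k\qquad(F_k\in R_k)
\]
for which the norm $\sum_k\|F_k\|_{R_k}$ is finite.
\end{dfn}

\begin{lem}\label{l:R}
With the usual product of power series, $R$ is a separable commutative radical Banach algebra. It is an integral domain, and it belongs to Class III.
\end{lem}

\begin{proof}
Since $\gamma$ is submultiplicative, $R_0$ is a Banach algebra, and by \eqref{eq:gamma} its inclusion in $W_0$ is contractive. Hence multiplication maps $R_k\times R_l$ contractively into $R_{k+l}$ for all $k,l\geq0$. Thus $R$ is a commutative Banach algebra.

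It is the closed linear span of the elements $u^{|\alpha|}z^\alpha$, with $\alpha\in\Gamma_0\setminus\{0\}$, and $fz^\beta X^k$, with $f\in L$, $k\geq1$ and $\beta\in\Gamma_k$. So it is separable. The $n$th powers of these elements have norms $\gamma(n|\alpha|)$ and $\|f^n\|$ respectively. The elements are therefore quasinilpotent, and $R$ is radical.

By Lemma~\ref{l:dense}, two non-zero functions in $W_k$ and $W_l$ are both non-zero at some point. Their product is then non-zero, because $B$ is an integral domain. Considering the lowest powers of $X$, we see that $R$ is an integral domain.

Let $\phi$ be a non-zero smooth function with compact support in $(0,\infty)$. Its derivatives lie in $L$, and $\phi^{(n)}=u\,\phi^{(n+1)}$, since convolution with $u$ is integration from $0$. Put
\[
a_n=uz_n,\qquad b_n=\phi^{(n)}\,(z_1\cdots z_{n-1})^{-1}X\qquad(n\geq1).
\]
These elements belong to $R$, with $b_1\neq0$ and $b_n=a_nb_{n+1}$ for all $n$.
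\end{proof}

\subsection{Excluding a repeated divisor}

\begin{prop}\label{p:powers}
Let $a\in R_0$ be non-zero, and let $k\geq0$. Then $\bigcap_{n\geq1}a^nW_k=\{0\}$.
\end{prop}

\begin{proof}
Write $a$ as in \eqref{eq:R0}, and let $d\geq1$ be the least value of $|\alpha|$ for which $c_\alpha\neq0$. By the second part of \eqref{eq:gamma}, the function
\[
g=\sum_{|\alpha|\geq d}c_\alpha u^{|\alpha|-d}z^\alpha
\]
belongs to $W_0$, and $a=u^dg$. The scalar part of $g$ is $q=\sum_{|\alpha|=d}c_\alpha z^\alpha$, which is not identically zero.

Let $F\in\bigcap_na^nW_k$. Since $uW_k\subseteq W_k$, for each $n$ there is $H_n\in W_k$ with $F=g^nH_n$. By Lemma~\ref{l:dense}, applied to $q$, it suffices to show that $F(\xi)=0$ at each $\xi\in\T^\N$ with $q(\xi)\neq0$. Fix such a point, and put $m=|q(\xi)|$.

We first choose an analytic disc through $\xi$. Take $N$ so large that the sum of $|c_\alpha|$, over those $\alpha$ with $|\alpha|=d$ that are not supported in $\{1,\dots,N\}$, is less than $m/8$. For $|\zeta|\leq1$, let
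\[
\xi_\zeta=(\zeta\xi_1,\dots,\zeta\xi_N,\xi_{N+1},\xi_{N+2},\dots).
\]
The series for $g$ and $q$ converge absolutely at $\xi_\zeta$, and $|q(\xi_\zeta)-\zeta^dq(\xi)|<m/4$. Consequently
\begin{equation}\label{eq:q}
|q(\xi_\zeta)|>3m/4\quad(|\zeta|=1),\qquad|q(\xi_\zeta)|<m/2\quad(|\zeta|\leq1/4).
\end{equation}
Put $\psi(\zeta)=g(\xi_\zeta)$, and for $H\in W_k$ define
\[
\widetilde H(\zeta)=\sum_{\beta\in\Gamma_k}H_\beta\,\xi^\beta\,\zeta^{kN+\beta_1+\dots+\beta_N}.
\]
The exponents of $\zeta$ are non-negative. So $\psi$ and $\widetilde H$ are continuous on the closed unit disc and holomorphic in its interior. On $\T$ we have $\widetilde H(\zeta)=\zeta^{kN}H(\xi_\zeta)$. The identity
\begin{equation}\label{eq:disc}
\widetilde F=\psi^n\,\widetilde{H_n}
\end{equation}
therefore holds on $\T$, and hence on the whole disc.

The spectrum of $\psi(\zeta)$ in $B$ is $\{q(\xi_\zeta)\}$. An element of the Banach algebra $C(\T,B)$ is invertible exactly when all of its values are. By \eqref{eq:q}, $\psi|_\T$ is invertible in that algebra, and its inverse has spectral radius less than $4/(3m)$. Now \eqref{eq:disc} and the maximum principle give
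\[
\max_{|\zeta|\leq1}\|\widetilde{H_n}(\zeta)\|=\max_{|\zeta|=1}\|\psi(\zeta)^{-n}\widetilde F(\zeta)\|\leq\Bigl(\frac4{3m}\Bigr)^n\|F\|
\]
for all large $n$. Fix $\zeta$ with $|\zeta|<1/4$. By \eqref{eq:q} again, $\|\psi(\zeta)^n\|\leq(m/2)^n$ for all large $n$. Using \eqref{eq:disc} once more, we find that
\[
\|\widetilde F(\zeta)\|\leq(2/3)^n\|F\|\longrightarrow0.
\]
Thus $\widetilde F$ vanishes near $0$, and so it vanishes identically. In particular $F(\xi)=\widetilde F(1)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:III-IV}]
By Lemma~\ref{l:R}, it remains to show that $\bigcap_na^nR=\{0\}$ for each $a\in R$. Suppose that $f\neq0$ and that $f=a^nf_n$ with $f_n\in R$, for every $n$. Let $FX^k$ be the lowest non-zero term of $f$, and let $a_0\in R_0$ be the coefficient of $X^0$ in $a$. Taking $n>k$ shows that $a_0\neq0$. As in the proof of Lemma~\ref{l:R}, lowest terms multiply. So the lowest term of $f_n$ has the form $H_nX^k$, where $H_n\in W_k$ and $F=a_0^nH_n$. Proposition~\ref{p:powers} gives $F=0$, a contradiction.

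Finally, if $b_n=ab_{n+1}$ for all $n$, then $b_1\in\bigcap_na^nR$, and so $b_1=0$. Hence $R$ does not belong to Class IV.
\end{proof}

\section{Final examples}\label{s:final}
In Theorem~\ref{t:volterra} the measures are discrete, they have no mass at $0$, and continuity refers to the norm. None of these conditions can be dropped.

\begin{eg}
The functions $x^{t-1}/\Gamma(t)$ form a continuous semigroup in $L^1(0,1)$. The transforms in that algebra are still approximately multiplicative, but they are not almost periodic.

In the unitization of $V$, each $f$ gives a continuous semigroup $\exp(tf)$. Here the transforms are almost periodic, but they do not tend to zero as $\sigma\to\infty$.

In $\ell^1((0,\infty),e^{-x^2})$, the point masses $(\delta_t)_{t>0}$ form a real semigroup which is bounded in norm and continuous for the vague topology of measures. By Theorem~\ref{t:V-VI}, even this algebra lies outside Class VI.
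\end{eg}

Call a rational semigroup \emph{locally bounded} if it is bounded on each compact subinterval of $(0,\infty)$. The algebras with a non-zero locally bounded rational semigroup form a class between Classes V and VI. It contains $\ell^1(\Qp,e^{-x^2})$, and so it differs from Class VI. A weight that grows quickly with the denominator shows that it also differs from Class V.

\begin{prop}
There is a weight $\om$ on $\Qp$ such that $\ell^1(\Qp,\om)$ is radical and contains no non-zero locally bounded rational semigroup.
\end{prop}

\begin{proof}
For $n\geq2$, let $A_n$ be the subalgebra of $V_n$ consisting of the functions supported on the multiples of $1/n!$. It is isomorphic to $z\C[z]/(z^d)$, where $d=n\cdot n!$. We claim that there is $\veps_n>0$ with the following property: if $(a^t)$ is a rational semigroup in $V_n$ such that
\begin{equation}\label{eq:near}
\|a^t\|\leq ne^{n^2}\quad\text{and}\quad\dist(a^t,A_n)\leq\veps_n\qquad(t\in\Qp\cap[1,5]),
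\end{equation}
then $\|a^5\|\leq1/n$.

Suppose not. Since $A_n$ is finite-dimensional, a diagonal argument produces $f_t\in A_n$, for rational $t\in[1,5]$, such that $f_5\neq0$ and $f_rf_t=f_{r+t}$ whenever $r,t\geq1$ and $r+t\leq5$. Then $f_t\neq0$ for $1\leq t\leq4$. For these $t$, let $\nu(t)\in\{1,\dots,d-1\}$ be the order of $f_t$ in $z$. We have $\nu(r)+\nu(t)=\nu(r+t)$ for $r,t\in[1,2]$. Hence the $d+1$ integers $\nu(1+j/d)$, for $0\leq j\leq d$, form an arithmetic progression in $\{1,\dots,d-1\}$, which must be constant. But $\nu(2)=2\nu(1)>\nu(1)$. This proves the claim.

Choose $1=M_1\leq M_2\leq\cdots$ with $M_{n+1}\geq ne^{n^2}/\veps_n$ for $n\geq2$. For $x\in\Qp$, let $n(x)$ be the least $n\geq1$ for which $n!\,x$ is an integer, and put
\[
\om(x)=M_{n(x)}e^{-x^2}.
\]
Since $n(x+y)\leq\max\{n(x),n(y)\}$, this is a weight. Each $\delta_x$ is quasinilpotent, so $\ell^1(\Qp,\om)$ is radical.

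Let $(a^t)$ be a rational semigroup in this algebra whose norm is at most $K$ on $[1,5]$. For $n\geq\max\{K,2\}$, its restriction to $(0,n)$ satisfies \eqref{eq:near}. Thus $\sum_{x<n}|a^5(x)|\leq1/n$ for all such $n$, and so $a^5=0$. Each $a^t$ is then nilpotent, and Titchmarsh's theorem shows that $a^t=0$.
\end{proof}

\end{document}
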